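\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On uniqueness after boundary detachment for the mean curvature flow of graphs with Dirichlet or dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
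\maketitle

\begin{abstract}
We study graphs which move by mean curvature and may detach from their boundary values. We prove the strong comparison principle for the generalized Dirichlet problem in every bounded Lipschitz domain, in every dimension and for all continuous compatible data. We deduce it from a comparison principle for a class of anisotropic flows with dynamic boundary conditions, which are thereby globally well posed. For the mean curvature flow with $C^2$ data we show that the viscosity and the variational descriptions of detachment agree. We determine the smooth domains in which detachment occurs, and we give a smooth example in which the solution becomes discontinuous at the boundary.
\end{abstract}

\section{Introduction}

We study the motion of a graph whose boundary values are either prescribed or driven by the flux from the bulk. Formally, the system reads
\begin{equation}\label{eq1}
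\begin{array}{ll}
b(\nabla u)\,u_t=\di A(\nabla u)+f(x) & \hbox{for }(x,t)\in\Omega\times(0,T);\\[1ex]
v_t=-\mu(x)\,A(\nabla u)\cdot\nu+g(x,t) & \hbox{for }(x,t)\in\dO\times(0,T);\\[1ex]
u=v & \hbox{for }(x,t)\in\dO\times(0,T);\\[1ex]
u(\cdot,0)=u_0,\quad v(\cdot,0)=u_0|_{\dO}.
\end{array}
\end{equation}
Here $\Omega\subset\bR^N$, $N\ge2$, is a bounded Lipschitz domain with outer normal $\nu$, and $A=\nabla F$ for a convex function $F$ of linear growth. The choice $\mu=1/\tau$ gives a dynamic boundary condition with relaxation time $\tau$, while $\mu=0$ gives the Dirichlet condition. Our principal example is the mean curvature flow of graphs,
\begin{equation}\label{mcf}
u_t=W(\nabla u)\,\di\left(\frac{\nabla u}{W(\nabla u)}\right),\qquad W(p)=\sqrt{1+|p|^2},
\end{equation}
which corresponds to $F=W$, $b=1/W$ and $f=0$.

If $\Omega$ is mean convex, then the Dirichlet problem for \eqref{mcf} has a global classical solution, see \cite{Hu,Li}. Otherwise the graph may become vertical over $\dO$ and slide along the cylinder $\dO\times\bR$, so that the condition $u=v$ is lost. This is the boundary detachment studied by Oliker and Uraltseva \cite{OU}, who constructed a generalized solution by regularization. The recent results of \cite{ANRSS,CHN} on non-mean-convex domains concern short times or small data, for which there is no detachment.

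Giga, Nakayashiki, Rybka and Shirakawa \cite{GNRS} found the same phenomenon for the total variation flow with a dynamic boundary condition. Their paper is our starting point. They treat the boundary value $v$ as a separate unknown, and they couple it to the trace $\gamma u$ through the normal trace of the Cahn--Hoffman vector field $z$,
\begin{equation}\label{varbc}
[z\cdot\nu]\in\Sgn(v-\gamma u),\qquad \tau v_t=-[z\cdot\nu].
\end{equation}
Their evolution is unique because it is a gradient flow of a convex functional in a Hilbert space. The same holds for $b=1$ and $F=W$, as in Lichnewsky--Temam \cite{LT}. For \eqref{mcf} this argument is not available, since the weight $1/W(\nabla u)$ depends on the solution and vanishes where the graph detaches.

The other established way to describe detachment is to impose the Dirichlet condition in the viscosity sense, see \cite[Section 7]{CIL}. For equations like \eqref{mcf} this was done by Barles, Rouy and Souganidis \cite{BRS}. The central question is whether a semicontinuous subsolution lies below a semicontinuous supersolution in $\Omega$. This property is called the strong comparison principle, and it implies uniqueness and convergence of approximations. Da Lio \cite{DL} proved it for annular domains, and Barles and Da Lio \cite{BDL} extended it to some more complicated geometries. As far as we know, it has remained open for general domains, even smooth ones.

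Comparison results for dynamic boundary conditions, with a single unknown function, are due to Barles \cite{Ba} and Giga--Hamamuki \cite{GH}. A varifold formulation is given in \cite{GOT}, and curves sliding tangentially along a wall are studied in \cite{KL}. These papers do not follow a graph and its boundary value after the two have separated.

Our main result is a comparison principle for \eqref{eq1} with no condition on the curvature of $\dO$, Theorem \ref{comp}. It covers forced anisotropic mean curvature flows with elliptic surface energies, and it gives a unique global solution for every continuous $u_0$. For \eqref{mcf} it answers the question above: \emph{the strong comparison principle for the generalized Dirichlet problem holds in every bounded Lipschitz domain}, see Theorem \ref{dir}. We also prove that, for $C^2$ data, the solution of \eqref{mcf} is characterized by \eqref{varbc}.

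The usual approach to such boundary conditions goes back to Soner \cite{So}. It shifts one of the two functions into the domain, which requires some continuity at the boundary. We shall see that even in a smooth domain the solution need not be continuous there. We therefore argue differently, and we double only the time variable. Taking the maximum in time turns a subsolution into a subsolution of a stationary inequality. We show that the latter is a $BV$ function with a Cahn--Hoffman field, and that the viscosity boundary condition forces a one-sided form of \eqref{varbc} on the normal trace of this field. Comparison then follows from an energy estimate near the essential supremum.

The interior part of this argument uses known ideas. We pass from viscosity to weak inequalities by sup-convolution, as in \cite{JJ}, and we obtain convergence of gradients by the truncation method of \cite{BM}. The distributional mean curvature of semicontinuous subsolutions is studied in \cite{DTW}, and $BV$ supersolutions in \cite{SS}. The new steps are the treatment of the boundary and its combination with the reduction in time.

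The paper is arranged as follows. Section \ref{prel} lists the assumptions, and Section \ref{subsol} defines sub- and supersolutions. Section \ref{field} constructs the Cahn--Hoffman field and identifies its normal trace. Comparison and well-posedness are proved in Section \ref{evol}, and the equivalence with \eqref{varbc} in Section \ref{var}.

Section \ref{det} deals with the occurrence of detachment. Let $\kappa$ be the sum of the inward principal curvatures of $\dO$. We show that all solutions stay attached if and only if $\kappa\ge0$ in the case of \eqref{mcf}, and if and only if $\kappa\ge-1/\tau$ in the case $b=1$, $F=W$. The second threshold is the one conjectured for facets in \cite[Section 6]{GNRS}. The total variation flow itself and crystalline flows do not satisfy our assumptions, and we make no claim about them. We end with the example of a discontinuous solution.

\section{Preliminaries}\label{prel}

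We fix $T\in(0,\infty)$ and write $Q=\bar\Omega\times[0,T)$, $S=\dO\times[0,T)$ and $d(x)=\operatorname{dist}(x,\dO)$. Integrals and the phrase ``a.e.'' refer to $\mathcal L^N$ in $\Omega$ and to $\cH^{N-1}$ on $\dO$. On $\bar\Omega$ they refer to the sum of these two measures. The letter $C$ denotes constants which may change from line to line.

\paragraph{Assumptions.}
We set
\[
h(e)=\sup_{p\in\bR^N}A(p)\cdot e,\qquad \cD(p,q)=(A(p)-A(q))\cdot(p-q).
\]
Throughout the paper we assume the following, for some constant $\Lambda\ge1$.
\begin{itemize}
\item[(H1)] The domain $\Omega$ is bounded and Lipschitz, $f\in C(\bar\Omega)$, $g\in C(\dO\times[0,T])$ and $0\le\mu\in C(\dO)$. The part $\Gamma=\{\mu>0\}$ of $\dO$, which may be empty, is of class $C^1$.
\item[(H2)] The function $F\in C^2(\bR^N)$ is strictly convex, $A=\nabla F$, and
\[
\Lambda^{-1}|p|\le h(p)\le\Lambda|p|,\qquad h(p)\le A(p)\cdot p+\Lambda .
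\]
\item[(H3)] The function $b$ is continuous, $0<b\le\Lambda$, and $\bigl(\sqrt{b(p)}-\sqrt{b(q)}\bigr)^2\le\Lambda\,\cD(p,q)$.
\end{itemize}
By (H1), the field $\mu\nu$, taken to be zero outside $\Gamma$, is continuous on $\dO$. By strict convexity, $A(p)\cdot e<h(e)$ for $e\ne0$.

\begin{remark}
Let $n(p)=(-p,1)/W(p)$ be the normal to the graph. The anisotropic mean curvature flow corresponds to $F(p)=\Psi(-p,1)$ and $b(p)=b_0(n(p))/W(p)$. Here $b_0$ is a positive Lipschitz function on the sphere, and $\Psi$ is positively one-homogeneous, positive and $C^2$ away from $0$, with $\Psi-\lambda|\cdot|$ convex for some $\lambda>0$.

In this case $h(p)=\Psi(-p,0)$ and $A(p)\cdot p=F(p)-\partial_{N+1}\Psi(-p,1)$, which gives (H2). Since $F-\lambda W$ is convex, we have
\[
\cD(p,q)\ge\lambda\Bigl(\frac p{W(p)}-\frac q{W(q)}\Bigr)\cdot(p-q)=\frac\lambda2\,(W(p)+W(q))\,|n(p)-n(q)|^2 .
\]
On the other hand, $b$ is a Lipschitz function of $n$, so that
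\[
\bigl(\sqrt{b(p)}-\sqrt{b(q)}\bigr)^2\le\frac{(b(p)-b(q))^2}{b(p)}\le C\,W(p)\,|n(p)-n(q)|^2 .
\]
Thus (H3) holds. It also holds trivially for $b=1$.
\end{remark}

\paragraph{Traces and normal traces (cf.\ \cite{AFP,Anz}).}
Let $\gamma:BV(\Omega)\to L^1(\dO)$ be the trace operator, and let $\rho_j=\min\{1,(jd-1)_+\}$. The trace inequality in a boundary layer of a Lipschitz domain gives
\begin{equation}\label{layer}
\limsup_{j\to\infty}\int_\Omega|\psi|\,|\nabla\rho_j|\le C\int_{\dO}|\gamma\psi|\qquad\hbox{for }\psi\in BV(\Omega).
\end{equation}
Suppose that $z\in L^\infty(\Omega,\bR^N)$ and that $\di z$ is a finite measure in $\Omega$. By \cite{Anz} there is $[z\cdot\nu]\in L^\infty(\dO)$, bounded by $\|z\|_\infty$, such that
\begin{equation}\label{green}
\int_\Omega\psi\di z+\int_\Omega z\cdot\nabla\psi=\int_{\dO}\gamma\psi\,[z\cdot\nu]\qquad\hbox{for }\psi\in W^{1,1}(\Omega)\cap L^\infty(\Omega)\cap C(\Omega).
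\end{equation}
It follows that
\begin{equation}\label{flux}
\lim_{j\to\infty}\Bigl(-\int_\Omega\psi\,z\cdot\nabla\rho_j\Bigr)=\int_{\dO}\gamma\psi\,[z\cdot\nu]\qquad\hbox{for }\psi\in BV(\Omega).
\end{equation}
Indeed, for $\psi\in C^1(\bR^N)$ we apply \eqref{green} to $(1-\rho_j)\psi$. The general case follows from \eqref{layer}, because such functions are dense in $L^1(\dO)$.

Where $\Omega$ has the form $\{x_N>G(x')\}$, the same argument works locally with $x_N-G(x')$ in place of $d$. Then $-\nabla\rho_j$ is a nonnegative multiple of $\nu(x',G(x'))$, and we obtain
\begin{equation}\label{wulff}
[z\cdot\nu]\le h(\nu)\quad\hbox{a.e.\ on }\dO,\qquad\hbox{if $z$ takes values in $A(\bR^N)$.}
\end{equation}
Finally, at a point where $\nu$ exists, we define the monotone graph
\[
\Sgn_\nu(r)=\begin{cases}\{h(\nu)\}&\hbox{if }r>0,\\ [-h(-\nu),h(\nu)]&\hbox{if }r=0,\\ \{-h(-\nu)\}&\hbox{if }r<0.\end{cases}
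\]
For $F=W$ this is the usual set-valued sign function $\Sgn$.

\section{Subsolutions and their envelopes in time}\label{subsol}

For a function $\phi$ of class $C^2$ in $(x,t)$ we put
\[
\cP[\phi]=b(\nabla\phi)\phi_t-\tr\bigl(\nabla^2F(\nabla\phi)\nabla^2\phi\bigr)-f,\qquad
\cB[\phi]=\phi_t+A(\nabla\phi)\cdot\mu\nu-g .
\]
In the next definition, the value of $u$ on $S$ stands for the larger of two numbers, the limit from the bulk and $v$.

\begin{defn}\label{def}
A pair $(u,v)$ of bounded upper semicontinuous functions on $Q$ and on $S$, respectively, is a \emph{subsolution} if $u\ge v$ on $S$ and the following conditions hold for every $\phi\in C^2$.
\begin{itemize}
\item[(S1)] At a local maximum point $(x,t)$ of $u-\phi$ in $Q$ with $t>0$, either $\cP[\phi]\le0$, or else $x\in\dO$, $u(x,t)=v(x,t)$ and $\cB[\phi]\le0$.
\item[(S2)] At a local maximum point of $v-\phi$ in $S$ with $t>0$, we have $\phi_t\le h(-\mu\nu)+g$.
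\end{itemize}
A \emph{supersolution} is a pair of bounded lower semicontinuous functions with $u\le v$ on $S$ which satisfies the corresponding conditions at local minima, with the inequalities $\cP[\phi]\ge0$, $\cB[\phi]\ge0$ and $\phi_t\ge-h(\mu\nu)+g$.

A pair of functions on $\Omega\times[0,T)$ and $S$ is a \emph{solution} of \eqref{eq1} if it agrees a.e.\ with a subsolution satisfying $u(\cdot,0)\le u_0$ on $\bar\Omega$, and also with a supersolution satisfying $u(\cdot,0)\ge u_0$ on $\bar\Omega$.
\end{defn}

Condition (S2) expresses the boundedness of the flux. By the usual penalization in $x$, it is equivalent to the statement that
\begin{equation}\label{mono}
t\mapsto v(x,t)-\int_0^t\bigl(h(-\mu\nu(x))+g(x,s)\bigr)\,ds\quad\hbox{is nonincreasing for each }x\in\dO .
\end{equation}
If $(u,v)$ is a supersolution, then $(-u,-v)$ is a subsolution for the data $F(-p)$, $b(-p)$, $-f$, $-g$, which again satisfy (H1)--(H3). So it suffices to study subsolutions.

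Let $(u,v)$ be a subsolution and let $I\subset(0,T)$ be a compact interval. We call $\theta\in C^2(I)$ \emph{admissible} if, for every $x$, the maxima
\begin{equation}\label{UV}
U(x)=\max_{t\in I}\,\bigl(u(x,t)-\theta(t)\bigr),\qquad V(x)=\max_{t\in I}\,\bigl(v(x,t)-\theta(t)\bigr)
\end{equation}
are attained only in the interior of $I$. We denote the sets of maximizers by $I_u(x)$ and $I_v(x)$, and we define the bounded functions
\[
\alpha(x)=\min_{t\in I_u(x)}\theta'(t)\quad(x\in\bar\Omega),\qquad \beta(x)=\max_{t\in I_v(x)}\bigl(g(x,t)-\theta'(t)\bigr)\quad(x\in\dO).
\]

\begin{lem}\label{env}
Let $\theta$ be admissible. Then:\\
(a) $U$ and $V$ are bounded and upper semicontinuous, and on $\dO$ we have $V\le U$ and $\beta\ge-h(-\mu\nu)$.\\
(b) Let $x_j\to x$. If $U(x_j)\to U(x)$, then $\liminf\alpha(x_j)\ge\alpha(x)$. If $V(x_j)\to V(x)$, then $\limsup\beta(x_j)\le\beta(x)$.\\
(c) If $(q,X)$ belongs to the superjet $J^{2,+}_{\bar\Omega}U(y)$, then either
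\begin{equation}\label{alt1}
\tr\bigl(\nabla^2F(q)X\bigr)\ge b(q)\alpha(y)-f(y),
\end{equation}
or
\begin{equation}\label{alt2}
y\in\dO,\qquad U(y)=V(y),\qquad A(q)\cdot\mu\nu(y)\le\beta(y).
\end{equation}
\end{lem}
\begin{proof}
For $t\in I_v(x)$ and $t'<t$ in $I$ we have $\theta(t)-\theta(t')\le v(x,t)-v(x,t')$. Thus \eqref{mono} gives the bound on $\beta$. The rest of (a) is clear. In the situation of (b), upper semicontinuity shows that limits of maximizers at $x_j$ are maximizers at $x$.

To prove (c), take $\phi\in C^2$ which touches $U$ from above at $y$ and has derivatives $(q,X)$ there, and take $t\in I_u(y)$. Then $u-\phi-\theta$ has a local maximum at $(y,t)$. The first alternative in (S1) gives \eqref{alt1}. In the second one $u(y,t)=v(y,t)$, so $U(y)=V(y)$ and $t\in I_v(y)$. This gives \eqref{alt2}.
\end{proof}

By (b) and Lusin's theorem, $\alpha$ is measurable.

\section{The Cahn--Hoffman field and its normal trace}\label{field}

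In this section we fix a subsolution and an admissible $\theta$. We use only the properties of $U$, $V$, $\alpha$ and $\beta$ listed in Lemma \ref{env}. Note that the values of $U$ on $\dO$ may exceed its trace.

\subsection{The construction of the field}

We need a sup-convolution adapted to $F$ and containing a drift. Fix $\xi\in A(\bR^N)$. For $\eps\in(0,1)$, let $L_\eps$ be the Legendre transform of $F(p)+\eps^2|p|^2/2$, and set
\begin{equation}\label{conv}
U^\eps(x)=\max_{y\in\bar\Omega}\Bigl\{U(y)-\eps L_\eps\Bigl(\xi+\frac{y-x}\eps\Bigr)\Bigr\},\qquad x\in\bR^N .
\end{equation}
To a maximizer $y$ at $x$ we associate $q=\nabla L_\eps(\xi+(y-x)/\eps)$, that is,
\begin{equation}\label{drift}
\frac{y-x}\eps=A(q)-\xi+\eps^2q .
\end{equation}
This identity relates the flux $A(q)$ to the position of $y$, and it is the reason for the choice \eqref{conv}. Constants below may depend on $\xi$ but not on $\eps$.

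\begin{lem}\label{sup}
(a) The function $U^\eps$ is semiconvex. If it is differentiable at $x$, then $q=\nabla U^\eps(x)$. If it is twice differentiable at $x$, then $(q,\nabla^2U^\eps(x))\in J^{2,+}_{\bar\Omega}U(y)$.\\
(b) For $x\in\bar\Omega$ we have
\[
\eps^2|q|\le C\sqrt\eps,\qquad|y-x|\le C\eps,\qquad U(x)-C\eps\le U^\eps(x)\le U(y)+C\eps .
\]
In particular, $U^\eps(x)\to U(x)$ and $U(y)\to U(x)$ as $\eps\to0$.\\
(c) The field $z_\eps=A(\nabla U^\eps)$ is locally of bounded variation, and $\di z_\eps\ge f_\eps\mathcal L^N$ as measures, where $f_\eps=\tr(\nabla^2F(\nabla U^\eps)\nabla^2U^\eps)$ is computed with the a.e.\ defined Hessian.
\end{lem}
\begin{proof}
(a) The gradient of $L_\eps$ is Lipschitz, so $U^\eps$ is a supremum of uniformly semiconvex functions. The function corresponding to $y$ touches $U^\eps$ from below at $x$ and has gradient $q$ there. Moreover, $U(y')-U(y)\le U^\eps(x+y'-y)-U^\eps(x)$ for all $y'\in\bar\Omega$, which gives the last assertion.

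(b) Since $\xi\in A(\bR^N)$, we have $L_\eps(\xi)\le F^*(\xi)<\infty$, where $F^*$ is the Legendre transform of $F$. Thus $U^\eps(x)\ge U(x)-C\eps$. By convexity,
\[
L_\eps\bigl(A(q)+\eps^2q\bigr)=A(q)\cdot q-F(q)+\tfrac12\eps^2|q|^2\ge-F(0)+\tfrac12\eps^2|q|^2 .
\]
Hence $U^\eps(x)\le U(y)+C\eps-\frac12\eps^3|q|^2$. As $U$ is bounded, we get $\eps^3|q|^2\le C$, and then \eqref{drift} gives $|y-x|\le C\eps$. The limits follow from upper semicontinuity.

(c) The gradient of a semiconvex function is locally bounded and locally $BV$, and $A$ is $C^1$. For mollifications of $U^\eps$ the inequality is an identity. Their gradients are locally bounded, their Hessians are bounded below, and both converge a.e. Fatou's lemma gives the claim.
\end{proof}

\begin{lem}\label{bv}
The function $U$ belongs to $BV(\Omega)$. As $\eps\to0$, the gradients $\nabla U^\eps$ converge in measure in $\Omega$ to a field $p$ which does not depend on $\xi$. For $z=A(p)$, the distribution $\di z$ is a finite measure in $\Omega$, and $\di z\ge b(p)\alpha-f$. Along every sequence $\eps\to0$ for which $\nabla U^\eps\to p$ a.e., we have
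\begin{equation}\label{liminf}
\liminf f_\eps\ge b(p)\alpha-f\qquad\hbox{a.e.\ in }\Omega .
\end{equation}
\end{lem}
\begin{proof}
Fix $j$. If $\eps$ is small and $x\in\operatorname{supp}\rho_j$, then $y\in\Omega$. So \eqref{alt1} gives
\begin{equation}\label{feps}
f_\eps(x)\ge b(\nabla U^\eps(x))\,\alpha(y)-f(y)\ge-C\qquad\hbox{for a.e.\ }x\in\operatorname{supp}\rho_j .
\end{equation}
We test the inequality $\di z_\eps\ge-C$ with $\rho_j(U^\eps-\min_{\bar\Omega}U^\eps)$ and with $\rho_j$. By (H2) we obtain
\[
\int_\Omega\rho_j|\nabla U^\eps|+\int_\Omega\rho_j|\di z_\eps|\le C\Bigl(1+\int_\Omega|\nabla\rho_j|\Bigr)\le C,
\]
where $C$ is independent of $j$ by \eqref{layer}. Letting $\eps\to0$ and then $j\to\infty$, we see that $U\in BV(\Omega)$.

Let $U'$ and $U''$ be two convolutions, with parameters $(\eps',\xi')$ and $(\eps'',\xi'')$. We test the difference of the two divergences with $\rho_j$ times the truncation of $U'-U''$ at the levels $\pm\sigma$. This yields
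\[
\int_{\{|U'-U''|<\sigma\}}\rho_j\,\cD(\nabla U',\nabla U'')\le C\sigma .
\]
By strict convexity, $\cD(p',p'')\ge c(r,R)>0$ when $|p'|,|p''|\le R$ and $|p'-p''|\ge r$. Since $U'-U''\to0$ pointwise, we get
\[
\limsup_{\eps',\eps''\to0}\mathcal L^N\bigl(\{\rho_j=1,\ |\nabla U'-\nabla U''|\ge r\}\bigr)\le\frac CR+\frac{C\sigma}{c(r,R)} .
\]
We let $\sigma\to0$, then $R\to\infty$, then $j\to\infty$. Thus the gradients are Cauchy in measure, and their limit is independent of $\xi$.

Inequality \eqref{liminf} follows from \eqref{feps} and Lemmas \ref{env}(b) and \ref{sup}(b). Since $z_\eps\to z$ in $L^1(\Omega)$, Fatou's lemma gives the lower bound on $\di z$, and the estimate above shows that $\di z$ has finite mass.
\end{proof}

We call $z$ the \emph{Cahn--Hoffman field} of $U$.

\subsection{The boundary condition}

The freedom in the choice of $\xi$ now gives bounds on $[z\cdot\nu]$.

\begin{lem}\label{bdry}
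Let $B$ be an open ball, $k\in\bR$, $\xi\in A(\bR^N)$ and $\sigma>0$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $V\le k$ on $\bar B\cap\dO$;
\item[(ii)] $\bar B\cap\dO\subset\Gamma$, and $\beta\le\mu\,(\xi\cdot\nu-\sigma)$ on $\bar B\cap\{V>k\}$.
\end{itemize}
Then $\gamma U=U$ and $[z\cdot\nu]\le\xi\cdot\nu$ a.e.\ on $B\cap\dO\cap\{U>k\}$.
\end{lem}
\begin{proof}
We use the convolution \eqref{conv} with this $\xi$. Fix $l>k$ and $0\le\varphi\in C^1_c(B)$, and set
\[
w_\eps=(U^\eps-l)_+,\qquad w=(U-l)_+,\qquad\varphi_j=(1-\rho_j)\varphi .
\]

\emph{Step 1: for small $\eps$, we have $f_\eps\ge-C$ a.e.\ in $\Omega\cap\operatorname{supp}\varphi\cap\{w_\eps>0\}$.}
Let $x$ be a point of this set at which $U^\eps$ is twice differentiable. By Lemma \ref{sup}(b), $y\in B$ and $U(y)>k$. It suffices to exclude \eqref{alt2}. In case (i) it is impossible. In case (ii) it gives $(A(q)-\xi)\cdot\nu(y)\le-\sigma$. By \eqref{drift} we then have
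\[
(x-y)\cdot\nu(y)\ge\sigma\eps/2,\qquad|x-y|\le C\eps .
\]
But $\Gamma$ is $C^1$, so $(x-y)\cdot\nu(y)\le o(|x-y|)$ uniformly for $x\in\bar\Omega$ and $y\in\bar B\cap\dO$. This is a contradiction for small $\eps$.

\emph{Step 2: along any sequence $\eps\to0$, we have $\limsup\gamma z_\eps\cdot\nu\le\xi\cdot\nu$ a.e.\ on $\dO$.}
For a.e.\ $x\in\dO$, the trace $\gamma z_\eps(x)$ is a limit of values $z_\eps(x_i)$ at points of differentiability $x_i\to x$. Limits of maximizers at $x_i$ are maximizers at $x$. Hence $\gamma z_\eps(x)=A(q)$, where $q$ is associated with a maximizer $y$ at $x$. At a.e.\ $x$ the boundary has a tangent plane, and there $(y-x)\cdot\nu(x)\le o(\eps)$, because $y\in\bar\Omega$ and $|y-x|\le C\eps$. Now \eqref{drift} gives the claim.

\emph{Step 3.} By Step 1, Lemma \ref{sup}(c) and the Gauss--Green formula for the $BV$ field $z_\eps$,
\[
\int_\Omega\varphi_j\,z_\eps\cdot\nabla w_\eps+\int_\Omega w_\eps\,z_\eps\cdot\nabla\varphi_j\le C\int_\Omega\varphi_j+\int_{\dO}\varphi\,w_\eps\,\gamma z_\eps\cdot\nu .
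\]
Let $\xi'\in A(\bR^N)$. By (H2) we have $z_\eps\cdot\nabla w_\eps\ge h(\nabla w_\eps)-\Lambda\ge\xi'\cdot\nabla w_\eps-\Lambda$. We insert this in the first integral and integrate by parts, to get
\[
\int_\Omega w_\eps\,(z_\eps-\xi')\cdot\nabla\varphi_j\le C\int_\Omega\varphi_j+\int_{\dO}\varphi\,w_\eps\,(\gamma z_\eps-\xi')\cdot\nu .
\]
We let $\eps\to0$, using Step 2, Lemma \ref{bv} and the bounded convergence $w_\eps\to w$ at every point of $\bar\Omega$. Then we let $j\to\infty$, using \eqref{flux}. Since $\varphi$ is arbitrary, we obtain
\[
\gamma w\,\bigl([z\cdot\nu]-\xi'\cdot\nu\bigr)\le w\,(\xi-\xi')\cdot\nu\qquad\hbox{a.e.\ on }B\cap\dO .
\]
This holds simultaneously for all $\xi'$ in a countable dense set and all rational $l>k$. Letting $\xi'\cdot\nu\to h(\nu)$, we arrive at
\begin{equation}\label{key}
(\gamma U-l)_+\bigl([z\cdot\nu]-h(\nu)\bigr)\le(U-l)_+\bigl(\xi\cdot\nu-h(\nu)\bigr).
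\end{equation}
Consider a point where $U>k$. We have $\gamma U\le U$ by upper semicontinuity. If the inequality were strict, we could take $l$ between $\max\{\gamma U,k\}$ and $U$. The left side of \eqref{key} would vanish and the right side would be negative. Hence $\gamma U=U$, and \eqref{key} with $k<l<U$ gives $[z\cdot\nu]\le\xi\cdot\nu$.
\end{proof}

The next statement is a one-sided counterpart of the boundary relations in \cite[Theorem 5.1]{GNRS}.

\begin{thm}[Representation of the boundary condition]\label{rep}
For a.e.\ $x\in\dO$ there is a number $\zeta$ such that, at $x$,
\begin{equation}\label{zeta}
[z\cdot\nu]\le\zeta,\qquad\zeta\in\Sgn_\nu(V-\gamma U),\qquad\mu\zeta\le\beta .
\end{equation}
\end{thm}
\begin{proof}
Let $K$ be a countable dense subset of $A(\bR^N)$. We discard the exceptional sets of Lemma \ref{bdry} for all $\xi\in K$, all rational $k$ and $\sigma$, and all balls with rational center and radius. Let $x$ be a remaining point at which $\nu$ exists, $\gamma U\le U$, and \eqref{wulff} holds. Since $A(\bR^N)$ is connected, the numbers $\xi\cdot\nu(x)$, $\xi\in K$, are dense in $[-h(-\nu),h(\nu)]$.

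\emph{Case 1: $U(x)>V(x)$.} Take a rational $k$ between these values. By upper semicontinuity of $V$, condition (i) holds in a small ball containing $x$, for every $\xi$. Therefore $\gamma U=U>V$ and $[z\cdot\nu]\le-h(-\nu)$ at $x$. We take $\zeta=-h(-\nu)$ and use Lemma \ref{env}(a).

\emph{Case 2: $U(x)=V(x)$ and $\mu h(\nu)\le\beta$ at $x$.} Since $V\ge\gamma U$, we may take $\zeta=h(\nu)$.

\emph{Case 3: $U(x)=V(x)$ and $\mu h(\nu)>\beta$ at $x$.} By Lemma \ref{env}(a) we have $\mu(x)>0$, and $\zeta:=\beta(x)/\mu(x)$ lies in $[-h(-\nu),h(\nu))$. Take $\xi\in K$ and a rational $\sigma>0$ with $\xi\cdot\nu(x)-\sigma>\zeta$. By Lemma \ref{env}(b) and upper semicontinuity of $V$, condition (ii) holds for a sufficiently small ball containing $x$ and a rational $k<V(x)$ sufficiently close to $V(x)$. Thus $\gamma U=U=V$ and $[z\cdot\nu]\le\xi\cdot\nu$ at $x$. Letting $\xi\cdot\nu$ decrease to $\zeta$, we obtain \eqref{zeta}.
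\end{proof}

For a supersolution $(\tilde u,\tilde v)$ and a function $\tilde\theta$ we define $\tilde U$, $\tilde V$, $\tilde\alpha$, $\tilde\beta$ and admissibility by interchanging maxima and minima. By symmetry, $\tilde U\in BV(\Omega)$ has a Cahn--Hoffman field $\tilde z=A(\tilde p)$, obtained from semiconcave approximations $\tilde U^\eps$. At a.e.\ point of $\dO$ there is $\tilde\zeta$ with
\begin{equation}\label{zetat}
[\tilde z\cdot\nu]\ge\tilde\zeta,\qquad\tilde\zeta\in\Sgn_\nu(\tilde V-\gamma\tilde U),\qquad\mu\tilde\zeta\ge\tilde\beta .
\end{equation}

\begin{lem}\label{kato}
Let $k\in\bR$ and $\psi=(U-\tilde U-k)_+$. Then
\[
\int_{\{\psi>0\}}\Bigl\{\cD(p,\tilde p)+\psi\,\bigl(b(p)\alpha-b(\tilde p)\tilde\alpha\bigr)\Bigr\}\,dx\le\int_{\dO}\gamma\psi\,\bigl([z\cdot\nu]-[\tilde z\cdot\nu]\bigr).
\]
\end{lem}
\begin{proof}
Let $\psi_\eps=(U^\eps-\tilde U^\eps-k)_+$. We test $\di(z_\eps-\tilde z_\eps)\ge f_\eps-\tilde f_\eps$ with $\rho_j\psi_\eps$, which gives
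\[
\int_{\{\psi_\eps>0\}}\rho_j\Bigl\{\cD(\nabla U^\eps,\nabla\tilde U^\eps)+\psi_\eps(f_\eps-\tilde f_\eps)\Bigr\}\,dx\le-\int_\Omega\psi_\eps(z_\eps-\tilde z_\eps)\cdot\nabla\rho_j .
\]
By \eqref{feps}, the integrand on the left is at least $-C\psi_\eps$. We let $\eps\to0$ along a sequence for which both gradients converge a.e., using Fatou's lemma, \eqref{liminf} and its counterpart for $\tilde f_\eps$. The terms with $f$ cancel. Then we let $j\to\infty$ and use \eqref{flux}.
\end{proof}

\section{The comparison principle and well-posedness}\label{evol}

\subsection{The general system}

We can now prove our main result.

\begin{thm}[Comparison principle]\label{comp}
Assume (H1)--(H3). Let $(u,v)$ be a subsolution and $(\tilde u,\tilde v)$ a supersolution with $u(\cdot,0)\le\tilde u(\cdot,0)$ on $\bar\Omega$. Then
\[
u(x,\cdot)\le\tilde u(x,\cdot)\ \hbox{ for a.e.\ }x\in\Omega,\qquad v(x,\cdot)\le\tilde v(x,\cdot)\ \hbox{ for a.e.\ }x\in\dO,
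\]
on the whole interval $[0,T)$.
\end{thm}
\begin{proof}
Let $\omega(x,t,s)$ be equal to $u(x,t)-\tilde u(x,s)$ for $x\in\Omega$ and to $v(x,t)-\tilde v(x,s)$ for $x\in\dO$. Then $\omega(x,t,s)\le u(x,t)-\tilde u(x,s)$ everywhere. If the conclusion fails, then for some $\eta>0$ we have
\[
M_0:=\esssup_{x\in\bar\Omega}\ \sup_{0\le t<T}\Bigl(\omega(x,t,t)-\frac{2\eta}{T-t}\Bigr)>0 .
\]
We put $c=\eta/(2T^2)$.

\emph{Step 1: the choice of two times.} For $\delta>0$ and relatively closed $R\subset[0,T)^2$, let
\[
\Theta(t,s)=\frac{(t-s)^2}{2\delta}+\frac\eta{T-t}+\frac\eta{T-s},\qquad
M(R)=\esssup_{x\in\bar\Omega}\ \sup_{(t,s)\in R}(\omega-\Theta).
\]
The inner supremum is measurable, being upper semicontinuous in $\Omega$ and on $\dO$ separately. We have $M:=M([0,T)^2)\ge M_0$. Only a compact set of pairs $(t,s)$ contributes to $M$, and $M(R_1\cup R_2)=\max\{M(R_1),M(R_2)\}$. By a covering argument there is a point $(t_0,s_0)$ such that
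\begin{equation}\label{conc}
M(R)=M\quad\hbox{for every compact neighborhood $R$ of $(t_0,s_0)$ in $[0,T)^2$.}
\end{equation}
By semicontinuity there is $x_0\in\bar\Omega$ with $u(x_0,t_0)-\tilde u(x_0,s_0)\ge M_0+\Theta(t_0,s_0)$. Hence $|t_0-s_0|\le C\sqrt\delta$. If $t_0s_0=0$ along a sequence $\delta\to0$, then in the limit we contradict the initial ordering. So we may fix $\delta$ such that
\[
t_0>0,\qquad s_0>0,\qquad\max_{\dO}|g(\cdot,t_0)-g(\cdot,s_0)|<c .
\]

\emph{Step 2: separation of the time variables.} Let $I,\tilde I\subset(0,T)$ be compact intervals centered at $t_0$ and $s_0$. We set
\begin{align*}
\theta(t)&=\Theta(t_0,s_0)+\Theta_t(t_0,s_0)(t-t_0)+L(t-t_0)^2,\\
\tilde\theta(s)&=-\Theta_s(t_0,s_0)(s-s_0)-L(s-s_0)^2 .
\end{align*}
We fix $L$ so large that both functions are admissible and
\begin{equation}\label{sep}
\theta(t)-\tilde\theta(s)\ge\Theta(t,s)+(t-t_0)^2+(s-s_0)^2\qquad\hbox{on }I\times\tilde I .
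\end{equation}
We form the corresponding envelopes. Let $Z=U-\tilde U$ in $\Omega$ and $Z=V-\tilde V$ on $\dO$, so that $Z(x)$ is the maximum of $\omega(x,t,s)-\theta(t)+\tilde\theta(s)$ over $I\times\tilde I$. By \eqref{sep}, for a.e.\ $x\in\bar\Omega$ all maximizers $(t,s)$ satisfy
\begin{equation}\label{near}
(t-t_0)^2+(s-s_0)^2\le M-Z(x).
\end{equation}
In particular, $Z\le M$ a.e. Since equality holds in \eqref{sep} at $(t_0,s_0)$, property \eqref{conc} shows that $\esssup Z=M$.

Let $a=(\theta'(t_0)+\tilde\theta'(s_0))/2$. As $\Theta_t+\Theta_s\ge4c$, we have $\theta'(t_0)\ge a+2c$ and $\tilde\theta'(s_0)\le a-2c$. We take $k=M-\sigma$, where $\sigma>0$ is small and $\sigma a^2\Lambda\le c$. Then \eqref{near} implies that
\begin{align}
&\alpha\ge a+c,\quad\tilde\alpha\le a-c&&\hbox{a.e.\ in }\Omega\cap\{U-\tilde U>k\},\label{gap1}\\
&\beta-\tilde\beta\le-c&&\hbox{a.e.\ on }\Sigma:=\{V-\tilde V>k\}.\label{gap2}
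\end{align}
The function $\psi=(U-\tilde U-k)_+$ satisfies $0\le\psi\le\sigma$ a.e.\ in $\Omega$.

\emph{Step 3: the boundary term.} We argue at a.e.\ point of $\dO$, using \eqref{zeta} and \eqref{zetat}. On $\Sigma$ we have $\mu(\zeta-\tilde\zeta)\le-c$ by \eqref{gap2}, so $\zeta<\tilde\zeta$. Since $\Sgn_\nu$ is monotone, it follows that $V-\gamma U\le\tilde V-\gamma\tilde U$. Thus
\begin{equation}\label{Sigma}
\gamma\psi\ge V-\tilde V-k>0\qquad\hbox{a.e.\ on }\Sigma .
\end{equation}
On $\{\gamma\psi>0\}\setminus\Sigma$ we have $V-\gamma U<\tilde V-\gamma\tilde U$, so $\zeta\le\tilde\zeta$ by monotonicity. In both cases,
\[
[z\cdot\nu]\le\zeta\le\tilde\zeta\le[\tilde z\cdot\nu]\qquad\hbox{a.e.\ on }\{\gamma\psi>0\}.
\]
Therefore the right side in Lemma \ref{kato} is nonpositive.

\emph{Step 4: the bulk term.} Write $b=b(p)$, $\tilde b=b(\tilde p)$ and $\cD=\cD(p,\tilde p)$. By Young's inequality and (H3),
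\[
|a|\,|b-\tilde b|\le\frac c4\Bigl(\sqrt b+\sqrt{\tilde b}\Bigr)^2+\frac{a^2}c\Bigl(\sqrt b-\sqrt{\tilde b}\Bigr)^2\le\frac c2(b+\tilde b)+\frac{a^2\Lambda}c\,\cD .
\]
By \eqref{gap1}, a.e.\ in $\{\psi>0\}$ we have $b\alpha-\tilde b\tilde\alpha\ge a(b-\tilde b)+c(b+\tilde b)$. Hence
\[
\cD+\psi\,(b\alpha-\tilde b\tilde\alpha)\ge\Bigl(1-\frac{\sigma a^2\Lambda}c\Bigr)\cD+\frac c2\,\psi\,(b+\tilde b)>0
\]
there. Lemma \ref{kato} and Step 3 now force $\psi=0$ a.e.\ in $\Omega$. Then $\gamma\psi=0$, and $\Sigma$ is a null set by \eqref{Sigma}. Thus $\esssup Z\le k<M$, a contradiction.
\end{proof}

Existence follows by adapting Ishii's version of Perron's method \cite{Is} to pairs.

\begin{thm}[Well-posedness]\label{wp}
Assume (H1)--(H3). For every $u_0\in C(\bar\Omega)$, problem \eqref{eq1} has a solution, which is unique up to null sets. The solution map preserves order and is nonexpansive in the $L^\infty$ norm.
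\end{thm}
\begin{proof}
Adding a constant to both components preserves sub- and supersolutions. So everything except existence follows from Theorem \ref{comp}.

Let $\phi\in C^2(\bR^N)$. If $C_\phi$ is large, then $(\phi-C_\phi t,\phi-C_\phi t)$ is a subsolution, while $\cP[\phi+C_\phi t]>0$ and $\cB[\phi+C_\phi t]>0$. Testing (S1) with $\phi+C_\phi t+\delta/(T-t)$, we see that a subsolution with $u(\cdot,0)\le\phi$ satisfies $u\le\phi+C_\phi t$.

Consider all subsolutions with $u(\cdot,0)\le u_0$. Let $\bar u$ and $\bar v$ be the upper semicontinuous envelopes of the suprema of their first and second components. Conditions (S1) and (S2) pass to these envelopes by the usual convergence of maximum points. We only note that if the second alternative of (S1) occurs along the approximating sequence, then $\bar v\ge\bar u$, and so $\bar v=\bar u$, at the limit point. Thus $(\bar u,\bar v)$ is a subsolution.

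Using lower semicontinuous envelopes in $Q$ and in $S$, we set
\[
\underline v=\bar v_*,\qquad\underline u=\bar u_*\ \hbox{ in }Q\setminus S,\qquad\underline u=\min\{\bar u_*,\underline v\}\ \hbox{ on }S .
\]
The barriers above give $\bar u(\cdot,0)=\underline u(\cdot,0)=u_0$. In particular, $(\bar u,\bar v)$ is the maximal subsolution. It remains to show that $(\underline u,\underline v)$ is a supersolution, since then the two pairs agree a.e.\ by Theorem \ref{comp}.

Suppose that the counterpart of (S1) fails at a point $P$ where $\underline u-\phi$ has a strict local minimum equal to $0$. Then $\cP[\phi]<0$ near $P$. If $P\in S$, then in addition either $\underline u(P)<\underline v(P)$, or $\cB[\phi]<0$ near $P$. In a small neighborhood of $P$, and for small $\delta>0$, we replace $(\bar u,\bar v)$ by
\[
(u',v')=\bigl(\max\{\bar u,\phi+\delta\},\ \max\{\bar v,\phi+\delta\}\bigr).
\]
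Nothing changes near the edge of the neighborhood. Condition (S1) is inherited where $u'=\bar u$, and (S2) where $v'=\bar v$. At interior points where $u'>\bar u$, condition (S1) follows from $\cP[\phi]<0$. If $\underline u(P)<\underline v(P)$, then nothing changes on $S$. Otherwise $\cB[\phi]<0$, which implies (S2) for $v'$. In this case, at a point of $S$ where $u'>\bar u$ we have $u'=v'=\phi+\delta$. A test function $\chi$ at such a point satisfies $\chi_t=\phi_t$, and on $\Gamma$ also $\nabla\chi=\nabla\phi-s\nu$ with $s\ge0$. By monotonicity of $A$, we get $\cB[\chi]\le\cB[\phi]<0$. So $(u',v')$ is a subsolution. It exceeds $(\bar u,\bar v)$ in one component at some points near $P$, contrary to maximality.

Suppose next that $\underline v-\phi$ has a strict local minimum in $S$, equal to $0$, at a point where $\phi_t<-h(\mu\nu)+g$. Near this point we put $v'=\max\{\bar v,\phi+\delta\}$ and $u'=\max\{\bar u,v'\}$ on $S$, and we leave $\bar u$ unchanged in the interior. Condition (S2) holds because $h\ge0$. Where $u'>\bar u$ we have $u'=v'=\phi+\delta$, and every test function $\chi$ satisfies $\cB[\chi]\le\phi_t+h(\mu\nu)-g<0$. This again contradicts maximality.
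\end{proof}

From now on, $(\bar u,\bar v)$ and $(\underline u,\underline v)$ denote the pairs constructed in this proof.

\subsection{The mean curvature flow}

For \eqref{mcf} the exceptional set in $\Omega$ can be removed. We use two classical facts.
\begin{itemize}
\item[(F1)] Let $B$ be a ball. For smooth data on the parabolic boundary of $B\times(t_1,T)$, equation \eqref{mcf} has a solution which is smooth inside and attains the data continuously, see \cite[Chapter XII]{Li}.
\item[(F2)] A uniformly bounded family of smooth solutions of \eqref{mcf} in an open cylinder is precompact in $C^\infty_{loc}$. This follows from the interior gradient estimate, see \cite{ES,CM}.
\end{itemize}

\begin{cor}\label{smooth}
For \eqref{mcf}, with any $\mu$ and $g$ as in (H1), the function $\bar u$ is a smooth solution of \eqref{mcf} in $\Omega\times(0,T)$. If $(u,v)$ is a subsolution, $(\tilde u,\tilde v)$ is a supersolution and $u(\cdot,0)\le u_0\le\tilde u(\cdot,0)$, then $u\le\bar u\le\tilde u$ everywhere in $\Omega\times[0,T)$.
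\end{cor}
\begin{proof}
Let $\bar B\subset\Omega$ and $t_1>0$. Take smooth functions decreasing to $\bar u$ on $\bar B\times[t_1,T)$, and solve \eqref{mcf} with these data by (F1). The solutions decrease, and they lie above $\bar u$ by (S1). By (F2), their limit $w$ is a smooth solution in $B\times(t_1,T)$. It is upper semicontinuous, and it equals $\bar u$ on the parabolic boundary. Replacing $\bar u$ by $w$ in this cylinder therefore gives a subsolution, and $\bar u=w$ by maximality.

By symmetry there is a minimal supersolution, whose first component $\hat u$ is also smooth. Theorem \ref{comp} gives $\bar u\le\hat u$ a.e., and hence everywhere in $\Omega\times(0,T)$.
\end{proof}

We turn to the generalized Dirichlet problem in its standard form. Let $u_0\in C(\bar\Omega)$ and $\varphi\in C(\dO\times[0,T])$ agree on $\dO\times\{0\}$. A \emph{Dirichlet subsolution} is a bounded upper semicontinuous function $u$ on $Q$, with $u(\cdot,0)\le u_0$, which satisfies in the viscosity sense
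\[
\cP[u]\le0\ \hbox{ in }\Omega\times(0,T),\qquad\min\{\cP[u],\,u-\varphi\}\le0\ \hbox{ on }\dO\times(0,T).
\]
Dirichlet supersolutions are defined symmetrically.

\begin{thm}[Strong comparison principle]\label{dir}
Let $\Omega$ be any bounded Lipschitz domain. Every Dirichlet subsolution of \eqref{mcf} lies below every Dirichlet supersolution in $\Omega\times[0,T)$. Exactly one function on $\Omega\times[0,T)$ is the restriction of both a Dirichlet subsolution and a Dirichlet supersolution. This function is continuous, and it is smooth for $t>0$.
\end{thm}
\begin{proof}
First let $\varphi_t$ be continuous, and take $\mu=0$, $g=\varphi_t$. Given a Dirichlet subsolution $u$, we replace it by $\max\{u,\varphi\}$ on $S$ and put $v=\varphi$. The result is a subsolution in the sense of Definition \ref{def}. Indeed, at a test point where it equals $\varphi$ we have $\phi_t=\varphi_t$, that is, $\cB[\phi]=0$. Conversely, $\bar v\le\varphi$ by \eqref{mono}, so $\bar u$ is a Dirichlet subsolution, and it is the maximal one. The symmetric statements hold for supersolutions. Corollary \ref{smooth} and its counterpart for supersolutions give the theorem in this case.

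In general, choose $\varphi_\delta$ with a continuous time derivative, $\varphi_\delta(\cdot,0)=u_0$ and $|\varphi_\delta-\varphi|\le\delta$. Subtracting $\delta$ turns a Dirichlet subsolution for either of $\varphi$, $\varphi_\delta$ into one for the other. Hence the upper envelope of all Dirichlet subsolutions for $\varphi$ differs from $\bar u_\delta$ by at most $\delta$ on $Q$. It thus equals $u_0$ at $t=0$, and it is the maximal Dirichlet subsolution. The same argument applies to supersolutions. In $\Omega\times[0,T)$ both extremal functions equal the uniform limit of $\bar u_\delta$, which is smooth for $t>0$ by (F2).
\end{proof}

The solution is therefore independent of the way in which it is approximated.

\begin{cor}
Let $u_\infty$ be the solution in Theorem \ref{dir} for $\varphi=u_0|_{\dO}$.\\
(a) Let $G_\eps(p,X)$ be continuous, nondecreasing in $X$, and converge locally uniformly to the operator on the right side of \eqref{mcf}. Then classical solutions of $u_t=G_\eps(\nabla u,\nabla^2u)$ which equal $u_0$ on the parabolic boundary converge to $u_\infty$, locally uniformly in $\Omega\times[0,T)$.\\
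(b) Let $\dO$ be $C^1$, and let $u_\tau$ be the solution for \eqref{mcf} with $\mu=1/\tau$ and $g=0$. Then $|u_\tau-u_\infty|\le t/\tau$.
\end{cor}
\begin{proof}
In (a), the barriers $\phi\pm C_\phi t$ can be chosen independent of small $\eps$. The half-relaxed limits are then Dirichlet sub- and supersolutions, see \cite[Sections 6--7]{CIL}, and Theorem \ref{dir} applies. In (b), we have $\bar v\le u_0+t/\tau$ by \eqref{mono}, so $\bar u-t/\tau$ is a Dirichlet subsolution. The lower bound is symmetric.
\end{proof}

\section{The variational form of the boundary conditions}\label{var}

We now show that Definition \ref{def} describes the same boundary behavior as \eqref{varbc}. In this section we consider \eqref{mcf} with $g=0$ and a constant $\mu\ge0$.

Let $u$ be a smooth solution of \eqref{mcf} in $\Omega\times(0,T)$ with bounded $u$ and $u_t$. Then $z=\nabla u/W(\nabla u)$ has bounded divergence. The first estimate in the proof of Lemma \ref{bv} shows that $u(\cdot,t)$ is bounded in $W^{1,1}(\Omega)$. We call $(u,v)$ a \emph{variational solution} if, in addition, $v,v_t\in L^\infty(S)$, both functions equal $u_0$ at $t=0$, and
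\begin{equation}\label{weakbc}
[z\cdot\nu]\in\Sgn(v-\gamma u),\qquad v_t=-\mu\,[z\cdot\nu]\qquad\hbox{a.e.\ on }S .
\end{equation}

\begin{thm}\label{equiv}
Let $u_0\in C^2(\bR^N)$. The solution of Theorem \ref{wp} is a variational solution, and it is the only one.
\end{thm}
\begin{proof}
\emph{Step 1: the solution is variational.} We write $(u,v)=(\bar u,\bar v)$. The barriers give $u_0-Ct\le\underline u\le\bar u\le u_0+Ct$. By comparison with time translates, $|u_t|\le C$ in $\Omega$, and $v(x,\cdot)=\underline v(x,\cdot)$ is $C$-Lipschitz for a.e.\ $x\in\dO$. Thus, for a.e.\ $t_0$, the derivative $v_t(x,t_0)$ exists for a.e.\ $x$. We fix such a $t_0$.

We apply Section \ref{field} with $\theta=L(t-t_0)^2$, where $L$ is a large integer, and we mark the resulting objects with the index $L$. For a.e.\ $x\in\bar\Omega$, the maximizers in \eqref{UV} satisfy $|t-t_0|\le C/L$, where we use $U$ in $\Omega$ and $V$ on $\dO$. Hence $U_L\to u(\cdot,t_0)$ uniformly in $\Omega$ and $V_L\to v(\cdot,t_0)$ a.e. Writing $t=t_0+r/L$, we see that $L(v(x,t)-v(x,t_0)-\theta(t))$ tends to $rv_t(x,t_0)-r^2$, locally uniformly in $r$. So $\beta_L\to-v_t(\cdot,t_0)$ a.e.

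In $\Omega$, the number $\alpha_L$ is a value of $u_t$, so $\di z_L\ge-C$ uniformly in $L$. A supergradient of $U_L$ at $y\in\Omega$ equals $\nabla u(y,t)$ for a maximizer $t$. By Lemma \ref{sup}, it follows that $z_L\to z:=z(\cdot,t_0)$ a.e. For $0\le\varphi\in C^1(\bR^N)$ and $\varphi_j=(1-\rho_j)\varphi$, formula \eqref{green} gives
\[
\int_\Omega z_L\cdot\nabla\varphi_j\le C\int_\Omega\varphi_j+\int_{\dO}\varphi\,[z_L\cdot\nu].
\]
Letting $L\to\infty$ and then $j\to\infty$, we get $[z\cdot\nu]\le\limsup[z_L\cdot\nu]$ a.e. By Theorem \ref{rep}, the number $\zeta=\limsup\zeta_L$ satisfies
\[
[z\cdot\nu]\le\zeta\in\Sgn(v-\gamma u),\qquad\mu\zeta\le-v_t .
\]
In the same way the supersolution yields $\tilde\zeta\in\Sgn(v-\gamma u)$ with $\tilde\zeta\le[z\cdot\nu]$ and $\mu\tilde\zeta\ge-v_t$. Together these give \eqref{weakbc}.

\emph{Step 2: uniqueness.} Let $(u,v)$ be a variational solution. Let $v^*$ be the essential upper limit of $v$ on $S$. Let $u^*$ be the essential upper limit on $Q$ of the function equal to $u$ inside and to $v$ on $S$. Then $u^*\ge v^*$, $u^*(\cdot,0)=u_0$, and (S2) holds because $|v_t|\le\mu$. By symmetry and Theorem \ref{wp}, it suffices to verify (S1).

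Suppose that (S1) fails at a point $P$ where $u^*-\phi$ has a strict local maximum equal to $0$. Then $\cP[\phi]\ge c>0$ in a neighborhood of $P$. For small $\sigma>0$, the functions $\psi=(u-\phi+\sigma)_+$ and $\chi=(v-\phi+\sigma)_+$ vanish near the edge of this neighborhood, and we extend them by zero. They are bounded by $\sigma$. We subtract the inequality for $\phi$ from the equation for $u$ and test with $\psi$. With $e=[z\cdot\nu]-A(\nabla\phi)\cdot\nu$, we get
\[
\iint_{\{\psi>0\}}\Bigl\{c\psi+b(\nabla\phi)\psi\psi_t+\psi u_t\bigl(b(\nabla u)-b(\nabla\phi)\bigr)+\cD(\nabla u,\nabla\phi)\Bigr\}\,dx\,dt\le\iint_Se\,\gamma\psi .
\]
After an integration by parts in time, the second term contributes at least $-C\iint\psi^2$. By (H3) and the bound on $u_t$, the third term is at least $-\cD-C\psi^2$. For small $\sigma$, the left side is therefore at least $\frac c2\iint\psi$. By \eqref{weakbc}, we have $e\le0$ where $\gamma u>v$ and $e\ge0$ where $\gamma u<v$. Hence $e\,\gamma\psi\le e\chi$, and
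\begin{equation}\label{psichi}
\frac c2\iint\psi\,dx\,dt\le\iint_Se\chi .
\end{equation}
If $P\notin S$ or $v^*(P)<u^*(P)$, then $\chi=0$ for small $\sigma$. Otherwise we may assume that $\cB[\phi]\ge c$ near $P$. Then $\mu e\le-(v-\phi)_t-c$, and so $\mu\iint_Se\chi\le-c\iint_S\chi$. With \eqref{psichi} this again gives $\chi=0$. In all cases $\chi=0$ and $\psi=0$ a.e., which contradicts $u^*(P)=\phi(P)$.
\end{proof}

\section{The occurrence of boundary detachment}\label{det}

In this section $\dO$ is $C^2$, $F=W$, $f=g=0$, and either $b=1/W$ or $b=1$. We write $b_\infty=\lim_{|p|\to\infty}b(p)$, which is $0$ in the first case and $1$ in the second. We recall that $d$ is $C^2$ near $\dO$, that $\Delta d=-\kappa$ on $\dO$, and that $\Delta d$ does not increase along inner normals.

\subsection{The curvature threshold}

The first lemma says that the bulk cannot outrun the boundary value where the curvature is large enough.

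\begin{lem}\label{speed}
Let $\kappa\ge-b_\infty\mu$ on a relatively open set $\Sigma\subset\dO$, and let $(u,v)$ be a subsolution. Then $u|_S$ satisfies (S2) on $\Sigma\times(0,T)$.
\end{lem}
\begin{proof}
Let $u|_S-\phi$ have a strict local maximum at $P=(x_0,t_0)\in\Sigma\times(0,T)$. We must show that $\phi_t(P)\le\mu(x_0)$. For fixed $L>0$, put
\[
\phi_\eps=\phi+\ell(d),\qquad\ell(d)=L^{-1}\log(1+d/\eps).
\]
Then $u-\phi_\eps$ has local maxima at points $P_\eps\to P$. At these points $\ell'\to\infty$ and $\ell''=-L(\ell')^2$. If $\cB[\phi_\eps](P_\eps)\le0$ along a sequence, then $\phi_t(P)\le\mu(x_0)$. So we may assume that $\cP[\phi_\eps](P_\eps)\le0$.

Let $q=\nabla\phi_\eps$, $W=W(q)$ and $\mathsf a=\mathrm{Id}-q\otimes q/W^2$, so that $\nabla^2F(q)=\mathsf a/W$. We have $\ell'/W\to1$, $\nabla^2d\,\nabla d=0$ and $\mathsf a\nabla d\cdot\nabla d\ge W^{-2}$. Therefore, at $P_\eps$,
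\[
Wb(q)\,\phi_t\le\tr(\mathsf a\nabla^2\phi_\eps)\le\ell'\Delta d+C-L+o(1),
\]
where $C$ depends only on $\phi$. If $b=1$, we divide by $W$ and obtain $\phi_t(P)\le-\kappa(x_0)\le\mu(x_0)$. If $b=1/W$, then $\Delta d\le0$ near $x_0$, and we get $\phi_t(P)\le C-L$. This is impossible for large $L$.
\end{proof}

The second lemma produces detachment from a local subsolution with a vertical edge.

\begin{lem}\label{lift}
Let $x_0\in\dO$, $B=B(x_0,r)$, and let $O\subset\Omega\cap B$ be open with $x_0\in\bar O$. Let $\lambda>0$, and let $\Phi\in C(\bar O)\cap C^2(O)$ satisfy $\Phi(x_0)=0$ and $\cP[\Phi+\lambda t]\le0$ in $O$. Suppose that no $C^1$ function touches $\Phi$ from above at a point of $\partial O\cap B$. Then there is $t_1\in(0,T)$ such that for every $\delta>0$ one can find $u_0\in C^\infty(\bR^N)$ with
\[
u_0(x_0)<\delta\qquad\hbox{and}\qquad\bar u\ge\Phi+\lambda t\quad\hbox{on }\bar O\times[0,t_1].
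\]
\end{lem}
\begin{proof}
Extend $\Phi$ continuously to $\bar\Omega$, and let $\Phi_1=\Phi+|x-x_0|^2$. Choose a smooth $\phi$ with $\Phi_1-r^2/2\le\phi\le\Phi_1$, and let $w=\phi-C_\phi t$, so that $(w,w)$ is a subsolution. For some $t_1>0$ we have $w>\Phi+\lambda t$ on $(\bar\Omega\cap\partial B)\times[0,t_1]$. Put $u=\max\{w,\Phi+\lambda t\}$ on $\bar O\times[0,t_1]$ and $u=w$ elsewhere.

We claim that $(u,w)$ is a subsolution. Where $u=w$, condition (S1) is inherited from $w$. Where $u>w$, a test function $\chi$ can touch only over $O$. There $\chi_t\le\lambda$, $\nabla\chi=\nabla\Phi$ and $\nabla^2\chi\ge\nabla^2\Phi$, so $\cP[\chi]\le0$. This proves the claim. Since $u(\cdot,0)\le\Phi_1$, any smooth $u_0$ with $\Phi_1\le u_0<\Phi_1+\delta$ has the required properties.
\end{proof}

\begin{thm}[Detachment criterion]\label{thr}
(a) If $\kappa\ge-b_\infty\mu$ on $\dO$, then no solution detaches. More precisely, for every $u_0\in C(\bar\Omega)$, a.e.\ $x\in\dO$ and all $t\in[0,T)$, the function $\bar u$ is continuous at $(x,t)$ and $\bar u(x,t)=\bar v(x,t)$.\\
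(b) If $\kappa(x_0)<-b_\infty\mu(x_0)$ at some point $x_0$, then there is a smooth $u_0$ such that
\[
\liminf_{\Omega\ni y\to x}\bar u(y,t)>\bar v(x,t)
\]
for all $(x,t)$ in a nonempty open subset of $S$.
\end{thm}
\begin{proof}
(a) By Lemma \ref{speed}, the pair $(\bar u,\bar u|_S)$ is a subsolution. By symmetry, $(\underline u,\underline u|_S)$ is a supersolution. Theorem \ref{comp} gives $\bar u(x,\cdot)\le\underline u(x,\cdot)$ for a.e.\ $x\in\dO$. The claim follows, since $\underline u\le\bar u$ in $Q$, $\underline u\le\bar v\le\bar u$ on $S$, and $\underline u$ is lower semicontinuous.

(b) Choose $\lambda>\mu(x_0)$ and $m>0$ with $b_\infty\lambda+2/m^2<-\kappa(x_0)$, and let $\Phi=m\sqrt d$. With $\ell(d)=m\sqrt d$ and $W=W(\nabla\Phi)$ we have $\ell''=-2(\ell')^3/m^2$, so that
\[
\cP[\Phi+\lambda t]=b(\nabla\Phi)\lambda-\frac{\ell'}W\Delta d-\frac{\ell''}{W^3}\ \longrightarrow\ b_\infty\lambda+\kappa(x_0)+\frac2{m^2}<0\qquad\hbox{as }x\to x_0 .
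\]
Thus Lemma \ref{lift} applies with $O=\Omega\cap B(x_0,r)$ for small $r$. We take $\delta=(\lambda-\mu(x_0))t_1$. Then $\bar u\ge\lambda t$ in $O\times[0,t_1]$. On the other hand, \eqref{mono} gives $\bar v\le u_0+\mu t<\lambda t$ near $(x_0,t_1)$.
\end{proof}

\subsection{A solution which is discontinuous at the boundary}

For stationary minimal graphs, Simon \cite{Si} proved regularity of the trace where the mean curvature of the boundary is negative. Our last result shows that, at a point where $\kappa=0$, the flow can lose continuity in finite time. Hence Theorem \ref{dir} cannot be improved to give a solution which extends continuously to $\bar\Omega$.

\begin{thm}\label{disc}
Let $N\ge3$. There are a bounded $C^\infty$ domain $\Omega$ with $0\in\dO$, a function $u_0\in C^\infty(\bR^N)$ and a time $t_1\in(0,T)$ with the following property. If $u$ solves the generalized Dirichlet problem for \eqref{mcf} with $\varphi=u_0|_{\dO}$, then $u(x,t_1)$ has no limit as $x\to0$ in $\Omega$.
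\end{thm}
\begin{proof}
Let $G(s)=e^{-1/s^2}\sin^2(1/s)$, with $G(0)=0$. Let $\Omega$ coincide near $0$ with $\{x_N>-x_1^4-G(x_2)\}$. We set
\[
O=\{x_N>-x_1^4\}\cap B(0,r)\subset\Omega,\qquad\Phi(x)=2\Bigl(x_1^2+\sqrt{x_N+x_1^4}\Bigr)^{1/2}.
\]
The function $\Phi$ has infinite slope in the direction $x_N$ on $\{x_N=-x_1^4\}$, so it cannot be touched from above there. Its graph $\{s=\Phi(x)\}$ can also be written as
\[
x_N=Y(x_1,s):=\frac{s^4}{16}-\frac{s^2x_1^2}2,\qquad s>2|x_1| .
\]
We have $0<Y_s\le s^3/4$ and $\Delta Y=-s^2/4-x_1^2$. Computing the normal and the mean curvature in both representations, we find
\[
\frac1{W(\nabla\Phi)}=\frac{Y_s}{W(\nabla Y)},\qquad
\di\frac{\nabla\Phi}{W(\nabla\Phi)}=-\di\frac{\nabla Y}{W(\nabla Y)}=-\Delta Y+O(s^8).
\]
Hence $\cP[\Phi+t]\le s^3/4-s^2/4+O(s^8)<0$ in $O$, if $r$ is small. We apply Lemma \ref{lift} with $\lambda=1$ and $\delta=t_1/2$. It gives a smooth $u_0$ with $u_0(0)<t_1/2$ and $u(\cdot,t_1)\ge t_1$ in $O$.

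The function $G$ vanishes at the points $1/(j\pi)$ and is positive between them. So there are $s_j\to0$ with $G''(s_j)<0$. At the boundary points $x^j=(0,s_j,0,\dots,0,-G(s_j))$ we have
\[
\kappa(x^j)=-\frac{G''(s_j)}{(1+G'(s_j)^2)^{3/2}}>0 .
\]
Lemma \ref{speed} with $\mu=0$ shows that $\bar u(x^j,\cdot)$ is nonincreasing, so $\bar u(x^j,t_1)\le u_0(x^j)$. Since $\bar u$ is upper semicontinuous and $x^j\to0$, we conclude that
\[
\liminf_{\Omega\ni x\to0}u(x,t_1)\le u_0(0)<t_1\le\limsup_{\Omega\ni x\to0}u(x,t_1).\qedhere
\]
\end{proof}

\end{document}
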